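\documentclass{amsart}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\h}{\mathscr H}
\newcommand{\F}{\mathcal F}
\newcommand{\br}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\NED}{\mathit{NED}}
\newcommand{\CNED}{\mathit{CNED}}
\newcommand{\SNED}{{*}\mathit{NED}}
\newcommand{\SH}{\mathit{SH}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\md}{Mod}

\begin{document}

\title{A short proof of the union theorem for NED and CNED sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

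\begin{abstract}
Ntalampekos proved that a countable union of closed $\NED$ sets in $\R^n$ is $\NED$, and likewise for $\CNED$ sets. We give a short proof of this theorem and of the path perturbation criterion behind it. The main observation is that every $n$-integrable metric has a majorant that controls its own $L^n$ averages, at every point, along a sequence of scales. Every path of finite length in this majorant can be perturbed, so no exceptional path families have to be carried through the construction. An independent averaging argument recovers the two principal classes of examples: sets of $\sigma$-finite Hausdorff $(n-1)$-measure and boundaries of domains with $n$-integrable quasihyperbolic distance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}
Let $n\geq 2$. The trace of a path $\gamma$ is written $|\gamma|$ and the set of its endpoints $\partial\gamma$. Given continua $F_1,F_2$ in an open set $U\subset\R^n$, let $\Gamma(F_1,F_2;U)$ consist of the paths in $U$ from $F_1$ to $F_2$. Given $E\subset \R^n$, let $\F_0(E)$ and $\F_\sigma(E)$ consist of the paths for which $(|\gamma|\setminus\partial\gamma)\cap E$ is empty and countable, respectively.

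We treat the two families together. Fix $*\in\{0,\sigma\}$. The word \emph{small} will mean empty if $*=0$ and countable if $*=\sigma$. In both cases, subsets and countable unions of small sets are small. A set $E$ is $\SNED$, which stands for $\NED$ if $*=0$ and for $\CNED$ if $*=\sigma$, when
\begin{equation}\label{eq:def}
\md_n\Gamma(F_1,F_2;U)=\md_n\bigl(\Gamma(F_1,F_2;U)\cap\F_*(E)\bigr)
\end{equation}
for $U=\R^n$ and all disjoint non-empty continua $F_1,F_2$. It is \emph{weakly} $\SNED$ if the left side is at most a fixed multiple of the right side. The set $E$ is arbitrary, and the continua may meet it.

\subsection{Properties of negligible sets}
Closed $\NED$ sets were studied by Ahlfors--Beurling \cite{AB} in the plane and by V\"ais\"al\"a \cite{V62} in space. Ntalampekos introduced $\CNED$ sets in \cite{Nmetric} and showed that the closed ones are quasiconformally removable. Our purpose is to give a simpler proof of the following theorem.

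\begin{theorem}[{\cite[Theorem 1.2]{N}}]\label{thm:union}
Let $E_i\subset\R^n$, $i\in\N$, be closed sets. If all of them are $\NED$, then so is $\bigcup_i E_i$. If all of them are $\CNED$, then so is $\bigcup_i E_i$.
\end{theorem}

The union need not be closed and may be dense. The theorem fails for Borel sets $E_i$, even for two of them \cite{N}. Recently, Ntalampekos \cite{N26} identified the compact $\CNED$ sets with the sets removable for continuous $W^{1,n}$ functions. That work concerns compact sets, and it quotes Theorem \ref{thm:union} from \cite{N} for its application to unions.

We prove Theorem \ref{thm:union} as part of the next statement.

\begin{theorem}\label{thm:criterion}
Let $E=\bigcup_{i\in\N}E_i$, where each $E_i\subset\R^n$ is closed. The following are equivalent.
\begin{enumerate}[\upshape(I)]
\item\label{c1} Each $E_i$ is weakly $\SNED$.
\item\label{c2} For each non-negative Borel function $f\in L^n_{\mathrm{loc}}(\R^n)$, almost every path $\gamma$ with distinct endpoints has this property: for every open $U\supset|\gamma|$ and every $\eps>0$ there is a simple rectifiable path $\widetilde\gamma\in\F_*(E)$ in $U$, with the endpoints of $\gamma$, such that
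\[
\int_{|\widetilde\gamma|\setminus|\gamma|}(1+f)\,d\h^1\leq\eps .
\]
\item\label{c3} Equality \eqref{eq:def} holds for every open set $U$ and all disjoint non-empty continua $F_1,F_2\subset U$.
\end{enumerate}
\end{theorem}

When all $E_i$ coincide, this gives the perturbation criterion for closed sets \cite[Theorem 1.3]{N}. The further local and technical variants listed in \cite[Theorem 4.1]{N} are not needed here, and we do not reprove them.

\subsection{Examples of negligible sets}
Section \ref{sec:examples}, which plays no part in the proof of Theorem \ref{thm:union}, gives a short proof of the other principal result of \cite{N}.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{N}}]\label{thm:examples}
Let $E\subset\R^n$.
\begin{enumerate}[\upshape(i)]
\item\label{e1} If $\h^{n-1}(E)=0$, then $E$ is $\NED$.
\item\label{e2} If $E$ has $\sigma$-finite $\h^{n-1}$-measure, then $E$ is $\CNED$.
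\item\label{e3} If $E=\partial\Omega$, where $\Omega\subsetneq\R^n$ is a domain whose quasihyperbolic distance satisfies $k_\Omega(\cdot,x_0)\in L^n(\Omega)$ for some $x_0\in\Omega$, then $E$ is $\CNED$.
\end{enumerate}
\end{theorem}

\subsection{Comparison to the original proof}
The outline of our proof of Theorem \ref{thm:union} is that of \cite{N}. One uses the Loewner property to build detours around $E_1,E_2,\dots$ in turn, inside shrinking open sets, and passes to a limit. We remove the two main sources of technical work.

First, in \cite{N} each $E_i$ has its own exceptional path family, obtained from special covers of $E_i$, Bojarski's inequality, and Fuglede's lemma. The pieces of every new path must be kept outside all these families, which requires a refined form of the criterion. We instead enlarge the metric once (Lemma \ref{lem:majorant}). After that, the only condition on a path is that it have finite length in the new metric, and this is preserved automatically.

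Second, \cite{N} protects the earlier detours by an induction with seven hypotheses on arcs and neighborhoods indexed by a tree of words, and it controls the limit by a lemma on increasing continua. We use one open set at each step, given by the formula \eqref{eq:V}, and control the limit by lower semicontinuity.

No result of \cite{N} or \cite{N26} is assumed.

\section{Preliminaries}

\subsection{Notation}
Lebesgue measure is denoted by $m_n$. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ that depends only on fixed data. For a Borel function $f\colon\R^n\to[0,\infty]$, a rectifiable path $\gamma$, and a Borel set $A$, put
\[
\ell_f(\gamma)=\int_\gamma f\,ds,\qquad \mu_f(A)=\int_A f\,d\h^1 .
\]
Ordinary length is $\ell=\ell_1$.

\subsection{Rectifiable paths}
We use three standard facts.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Two distinct points in the trace of a rectifiable path can be joined within it by a simple rectifiable path. Moreover, $\mu_f(|\gamma|)\leq\ell_f(\gamma)$, with equality for simple paths \cite[2.10.13]{F}. Thus, if $\widetilde\gamma$ is simple,
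\begin{equation}\label{eq:compare}
\ell_f(\widetilde\gamma)\leq\ell_f(\gamma)+\mu_f(|\widetilde\gamma|\setminus|\gamma|).
\end{equation}
\item\label{R2} Replace countably many non-overlapping subpaths of a rectifiable path by paths $\beta_j$ with the same endpoints, where $\sum_j\ell(\beta_j)<\infty$. The result is a rectifiable path, since the finite replacements converge to it uniformly and have bounded length.
\item\label{R3} Let $\gamma_k$ be paths of bounded length in a compact set, parametrized on $[0,1]$ with constant speed. Along a subsequence they converge uniformly to a rectifiable path $\gamma$, and $\ell_g(\gamma)\leq\liminf\ell_g(\gamma_k)$ for every lower semicontinuous $g\geq0$. This follows from the Arzel\`a--Ascoli theorem and Fatou's lemma.
\end{enumerate}

\subsection{Modulus}
A Borel function $f\geq 0$ is \emph{admissible} for a path family $\Gamma$ if $\ell_f\geq1$ on the rectifiable members of $\Gamma$. The modulus $\md_n\Gamma$ is the infimum of $\int f^n$ over these functions. It is an outer measure, to which the phrase ``almost every path'' refers. The following facts are classical; see \cite[Chapter 1]{V71} and \cite[Chapters 7--9]{H}.
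\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $f\in L^n_{\mathrm{loc}}(\R^n)$, then almost every path $\gamma$ is rectifiable and has $\ell_f(\gamma)<\infty$.
\item\label{M2} For $r<R$, the paths meeting both $\br B(x,r)$ and $\R^n\setminus B(x,R)$ have modulus at most $C(n)(\log(R/r))^{1-n}$.
\item\label{M3} (Loewner property.) If $F_1,F_2\subset\br B(x,4r)$ are disjoint continua of diameter at least $r$, then $\md_n\Gamma(F_1,F_2;\R^n)\geq c(n)>0$.
\end{enumerate}

\subsection{Elementary properties of negligible sets}
The hypothesis on the sets $E_i$ enters only through the next lemma. Its proof is standard; compare \cite[Lemmas 2.4 and 3.7]{N}.

\begin{lemma}\label{lem:join}
Let $E$ be closed and weakly $\SNED$. Then $m_n(E)=0$, and there are constants $\lambda>4$ and $C$ with the following property. Let $\rho\geq1$ be a Borel function in $L^n_{\mathrm{loc}}(\R^n)$, and let $T,T'$ be compact path-connected sets of diameter at least $2r$ that meet $\br B(x,3r)$. Then a rectifiable, possibly constant, path $\beta\in\F_*(E)$ joins $T$ to $T'$ in $B(x,\lambda r)$ and satisfies
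\[
\ell_\rho(\beta)\leq C\|\rho\|_{L^n(B(x,\lambda r))}.
\]
\end{lemma}

\begin{proof}
There is $\phi>0$ such that $\Gamma=\Gamma(F_1,F_2;\R^n)\cap\F_*(E)$ has modulus at least $\phi$ for all $F_1,F_2$ as in \ref{M3}.

Take first $F_1=\partial B(x,r)$ and $F_2=\partial B(x,2r)$. A rectifiable path has zero length in a countable set, so $r^{-1}\chi_{B(x,2r)\setminus E}$ is admissible for $\Gamma$. Hence $m_n(B(x,2r)\setminus E)\geq\phi r^n$ for all $x$ and $r$. Thus $E$ has no density points, and $m_n(E)=0$.

Next, $T$ and $T'$ contain continua $F_1,F_2\subset\br B(x,4r)$, respectively, of diameter at least $r$. If these meet, take $\beta$ constant. Otherwise, by \ref{M2}, the paths of $\Gamma$ that leave $B(x,\lambda r)$ have modulus less than $\phi/2$ when $\lambda$ is large. Those that stay in this ball and violate the asserted bound have modulus at most $C^{-n}$, which is less than $\phi/2$ when $C$ is large. Some rectifiable path of $\Gamma$ remains.
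\end{proof}

\section{Perturbation of paths in regular metrics}

\begin{definition}
A \emph{regular metric} is a lower semicontinuous function $\rho\colon\R^n\to[1,\infty]$ in $L^n_{\mathrm{loc}}(\R^n)$ for which there are a constant $C$ and positive radii $r_k\to0$ with
\begin{equation}\label{eq:regular}
\|\rho\|_{L^n(B(x,r_k))}\leq Cr_k\,\rho(x)\qquad\text{for all }x\in\R^n\text{ and }k\in\N.
\end{equation}
\end{definition}

The goal of this section is the following proposition about a single closed set. The path in it is allowed to leave $V$.

\begin{prop}\label{prop:step}
Let $E$ be closed and weakly $\SNED$, and let $\rho$ be a regular metric with $\rho=\infty$ on $E$. Let $\gamma$ be a rectifiable path with distinct endpoints and $\ell_\rho(\gamma)<\infty$. For each open set $V\subset\R^n\setminus\partial\gamma$ and each $\eps>0$ there is a simple rectifiable path $\gamma'$ with the same endpoints such that
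\begin{enumerate}[\upshape(a)]
\item\label{a} $|\gamma'|\subset|\gamma|\cup V$,
\item\label{b} $|\gamma'|\cap V\cap E$ is small, and
\item\label{c} $\mu_\rho(|\gamma'|\setminus|\gamma|)\leq\eps$; in particular, $\ell_\rho(\gamma')<\infty$.
\end{enumerate}
\end{prop}

\subsection{Auxiliary results}
Condition \eqref{eq:regular} is Muckenhoupt's $A_1$ condition for $\rho^n$, restricted to a sequence of radii. The next lemma is thus a relative of Rubio de Francia's construction of $A_1$ majorants. That construction is not available in $L^1$, but here we are free to adapt the radii to the function.

\begin{lemma}\label{lem:majorant}
For every Borel function $f\colon\R^n\to[0,\infty]$ in $L^n(\R^n)$ there is a regular metric $\rho$ with $\rho\geq f$ everywhere.
\end{lemma}

\begin{proof}
By the Vitali--Carath\'eodory theorem, $f^n$ has an integrable lower semicontinuous majorant $w_0$. Consider the approximate identity $P_r(x)=c_nr^{-n}e^{-|x|/r}$, where $\int P_r=1$. Starting with $r_0=1$, define
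\[
v_k=P_{r_k}*w_{k-1},\qquad w_k=\max\{w_{k-1},v_k\},
\]
where $r_k<r_{k-1}/2$ is chosen so that $\|v_k-w_{k-1}\|_{L^1}\leq2^{-k}r_{k-1}^n$. Each $v_k$ is continuous, so $w=\sup_k w_k$ is lower semicontinuous. Also,
\[
\|w-w_k\|_{L^1}\leq\sum_{j>k}2^{-j}r_{j-1}^n\leq r_k^n ,
\]
and in particular $w$ is integrable.

Let $B=B(x,r_k)$. The form of the kernel gives $\int_Bw_{k-1}\lesssim r_k^nv_k(x)$, and $v_k\leq e\,v_k(x)$ on $B$. Since $v_k(x)\leq w(x)$,
\[
\int_B w\leq r_k^n+\int_B(w_{k-1}+v_k)\lesssim r_k^n(1+w(x)).
\]
Therefore $\rho=(1+w)^{1/n}$ is regular.
\end{proof}

We now move a path off $E$ at the price of a constant factor. Chaining Loewner connections along a sequence of balls is a familiar device; see \cite{HK}. Regularity makes the estimate valid for every path.

\begin{lemma}\label{lem:chain}
Let $E$ be closed and weakly $\SNED$, and let $\rho$ be a regular metric. There is a constant $C_0$ with the following property. If $\gamma$ is a rectifiable path in an open set $V$ and $\partial\gamma\cap E=\emptyset$, then there is a rectifiable path $\beta$ in $V$ with the same endpoints such that $|\beta|\cap E$ is small and $\ell_\rho(\beta)\leq C_0\ell_\rho(\gamma)$.
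\end{lemma}

\begin{proof}
We may assume that the endpoints are distinct. Parametrize $\gamma$ by arclength on $[0,L]$. Let $T_0$ and $T'$ be the traces of non-constant initial and terminal subpaths that miss $E$. With $\lambda$ from Lemma \ref{lem:join}, set $r=r_k/(\lambda+1)$. We take $k$ so large that $T_0$ and $T'$ have diameter at least $2r$ and the $\lambda r$-neighborhood of $|\gamma|$ lies in $V$.

Divide $[0,L]$ into intervals $I_j=[t_{j-1},t_j]$, $1\leq j\leq N$, with lengths in $[r/2,r]$. Put $x_j=\gamma(t_j)$ and $B_j=B(x_j,\lambda r)$. For each $t\in I_j$ we have $B_j\subset B(\gamma(t),r_k)$, so \eqref{eq:regular} yields
\begin{equation}\label{eq:sum}
\sum_{j=1}^N\|\rho\|_{L^n(B_j)}\lesssim\sum_{j=1}^N r\inf_{I_j}\rho\circ\gamma\leq2\ell_\rho(\gamma).
\end{equation}

We construct compact path-connected sets $T_0\subset T_1\subset\dots\subset T_N$ such that $T_j$ meets $\br B(x_j,2r)$ and $T_j\cap E$ is small. Suppose $T_{j-1}$ is given. It meets $\br B(x_j,3r)$, so Lemma \ref{lem:join} provides a path $\alpha_j\in\F_*(E)$ in $B_j$ from $T_{j-1}$ to $\br B(x_j,r)$. Let $\beta_j$ be this path stopped when it first meets $\br B(x_j,2r)$, and set $T_j=T_{j-1}\cup|\beta_j|$. Either $\beta_j$ is constant or it misses $\br B(x_j,r)$. In both cases $T_j\setminus T_{j-1}\subset|\alpha_j|\setminus\partial\alpha_j$, so $T_j\cap E$ is small.

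Finally, use Lemma \ref{lem:join} to join $T_N$ to $T'$ by a path $\beta_{N+1}\in\F_*(E)$ in $B_N$. The set $T=T_N\cup|\beta_{N+1}|\cup T'$ lies in $V$ and meets $E$ in a small set. By \eqref{eq:sum},
\[
\mu_\rho(T)\leq\ell_\rho(\gamma)+\sum_{j=1}^{N+1}\ell_\rho(\beta_j)\lesssim\ell_\rho(\gamma).
\]
By \ref{R1}, we may take for $\beta$ a simple path in $T$ joining the endpoints of $\gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
Parametrize $\gamma$ by arclength on $[0,L]$. The set $W=\gamma^{-1}(V)\subset(0,L)$ is open. Its subset $Z=\gamma^{-1}(V\cap E)$ is null, because $\rho\circ\gamma$ is integrable and is infinite on $Z$. Choose an open set $O$ with
\[
Z\subset O\subset W\qquad\text{and}\qquad\int_O\rho(\gamma(t))\,dt\leq\eps/C_0 .
\]
In each component of $W$, take two sequences of points outside $Z$, one tending to each end, and delete them from $O$. The set $O$ is still open and contains $Z$. Each of its components $(a_j,b_j)$ now has its endpoints in $W\setminus O$, hence outside $Z$.

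Thus $\gamma|_{[a_j,b_j]}$ lies in $V$ and has endpoints outside $E$. Replace it by the path $\beta_j$ in $V$ given by Lemma \ref{lem:chain}. Then $\sum_j\ell(\beta_j)\leq\sum_j\ell_\rho(\beta_j)\leq\eps$. By \ref{R2} and \ref{R1}, a simple rectifiable path $\gamma'$ joins the endpoints of $\gamma$ within
\[
\gamma([0,L]\setminus O)\cup\bigcup_j|\beta_j| .
\]
The first of these sets misses $V\cap E$, so \ref{a}, \ref{b}, and \ref{c} follow. \qed

\section{Unions of negligible sets}

We now prove Theorem \ref{thm:criterion}. Its implication \ref{c1} $\Rightarrow$ \ref{c3} contains Theorem \ref{thm:union}.

\begin{proof}[Proof of \ref{c1} $\Rightarrow$ \ref{c2}]
By Lemma \ref{lem:join}, $m_n(E)=0$. For each $m\in\N$, Lemma \ref{lem:majorant} therefore gives a regular metric $\rho_m$ that is infinite on $E$ and at least $1+f$ on $B(0,m)$. By \ref{M1}, almost every path is rectifiable and has finite $\rho_m$-length for all $m$. Fix such a path $\gamma$ with distinct endpoints, together with $U$ and $\eps$. Choose an open set $U'\supset|\gamma|$ and $m\in\N$ with $\br{U'}\subset U\cap B(0,m)$, and write $\rho=\rho_m$.

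\smallskip\noindent\textbf{The construction.}
Let $\gamma_0=\gamma$ and $V_0=U'\setminus\partial\gamma$. For $k\geq1$, let $\gamma_k$ be the path that Proposition \ref{prop:step} gives for the data $E_k$, $\gamma_{k-1}$, $V_{k-1}$, $2^{-k}\eps$, and define the open set
\begin{equation}\label{eq:V}
V_k=\{x\in V_{k-1}:\dist(x,|\gamma_k|)<\dist(x,E_k)\}.
\end{equation}

The sets $S_k=|\gamma_k|\setminus(V_k\cup\partial\gamma)$ are small. Indeed, $S_0=\emptyset$. Since $E_k$ is closed, every point of $(|\gamma_k|\cap V_{k-1})\setminus E_k$ lies in $V_k$. So \ref{a} gives
\[
S_k\subset S_{k-1}\cup(|\gamma_k|\cap V_{k-1}\cap E_k),
\]
and the last set is small by \ref{b}.

\smallskip\noindent\textbf{The limit.}
The function $g=\rho\chi_{\R^n\setminus|\gamma|}$ is lower semicontinuous. By \ref{c} and \ref{R1}, for $k\geq1$ we have
\[
\ell_g(\gamma_k)=\mu_\rho(|\gamma_k|\setminus|\gamma|)\leq\eps\qquad\text{and}\qquad\ell(\gamma_k)\leq\ell(\gamma)+\eps .
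\]
By \ref{R3}, a subsequence converges to a rectifiable path $\gamma_\infty$ in $\br{U'}$ that has the endpoints of $\gamma$ and satisfies $\mu_\rho(|\gamma_\infty|\setminus|\gamma|)\leq\ell_g(\gamma_\infty)\leq\eps$.

Fix $k\geq1$. By \ref{a}, all $\gamma_j$ with $j\geq k$ lie in $|\gamma_k|\cup V_k$, and hence in the closed set
\[
\{x:\dist(x,|\gamma_k|)\leq\dist(x,E_k)\}.
\]
The same is then true of $\gamma_\infty$. A point of $E_k$ in this closed set belongs to $|\gamma_k|\setminus V_k$. Therefore $(|\gamma_\infty|\setminus\partial\gamma)\cap E_k\subset S_k$. Taking the union over $k$ shows that $\gamma_\infty\in\F_*(E)$. A simple path $\widetilde\gamma$ in $|\gamma_\infty|$ with the same endpoints is as required.
\end{proof}

\begin{proof}[Proof of \ref{c2} $\Rightarrow$ \ref{c3} $\Rightarrow$ \ref{c1}]
Let $\Gamma=\Gamma(F_1,F_2;U)$, and let $f\in L^n(\R^n)$ be admissible for $\Gamma\cap\F_*(E)$. By \ref{c2} and \eqref{eq:compare}, almost every $\gamma\in\Gamma$ satisfies $1\leq\ell_f(\gamma)+\eps$ for all $\eps>0$. Hence $\md_n\Gamma\leq\int f^n$, which gives \ref{c3}. Finally, \ref{c3} implies \ref{c1} because $\F_*(E)\subset\F_*(E_i)$.
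\end{proof}

\section{Examples of negligible sets}\label{sec:examples}

In this section we prove Theorem \ref{thm:examples}. The use of translates of a path goes back to V\"ais\"al\"a \cite{V62}. In \cite[Section 3]{N} it is combined with a separate argument, based on radial segments, near the continua. We place translates and radial segments in a single family and average over it.

\subsection{Averaging over perturbations}
Let $\B=B(0,1)$ and $\theta(t)=\min\{3t,1,3-3t\}$. For a Lipschitz path $\gamma\colon[0,1]\to\R^n$ and $z\in\B$, define
\[
\gamma_z(t)=\gamma(t)+\theta(t)z .
\]
This path has the endpoints of $\gamma$. For each compact interval $J\subset(0,1)$ and each compact set $S$,
\begin{equation}\label{eq:hit}
m_n(\{z\in\B:\gamma_z(J)\cap S\neq\emptyset\})\leq C(n,\gamma,J)(\diam S)^{n-1}.
\end{equation}
This is trivial if $\diam S\geq1$. Otherwise, let $p\in S$ and $\diam S<d<1$, and take a $d$-dense set of at most $2/d$ points $t_i\in J$. If $\gamma_z(J)$ meets $S$, then $|\gamma(t_i)+\theta(t_i)z-p|\lesssim d$ for some $i$. As $\min_J\theta>0$, this confines $z$ to at most $2/d$ balls of radius $\lesssim d$. Now let $d\to\diam S$.

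For the rest of the paper, fix disjoint non-empty continua $F_1,F_2$ and write $\Gamma=\Gamma(F_1,F_2;\R^n)$.

\begin{lemma}\label{lem:average}
Let $f\in L^n(\R^n)$ be a non-negative Borel function. Suppose that for every Lipschitz path $\gamma\colon[0,1]\to\R^n$ in $\Gamma$ we have $\ell_f(\gamma_z)\geq1$ for a.e.\ $z\in\B$. Then $\md_n\Gamma\leq\int f^n$.
\end{lemma}

\begin{proof}
If one of the continua is a point, then $\md_n\Gamma=0$ by \ref{M2}. Otherwise, let $0<2r<\min\{1,\diam F_1,\diam F_2\}$ and put $\omega(r)=\sup_x\|f\|_{L^n(B(x,r))}$. Note that $\omega(r)\to0$ as $r\to0$.

We claim that for each $a\in F_i$ there is $a'\in F_i$ with
\begin{equation}\label{eq:end}
\fint_{B(a,r)}\ell_f([a',y])\,dy\lesssim\omega(r).
\end{equation}
For $x\in B=B(a,r)$, polar coordinates at $x$ and H\"older's inequality give
\[
\Bigl(\fint_B\ell_f([x,y])\,dy\Bigr)^n\lesssim\Bigl(\int_B\frac{f(y)\,dy}{|x-y|^{n-1}}\Bigr)^n\lesssim r^{1/2}\int_B\frac{f(y)^n\,dy}{|x-y|^{1/2}} .
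\]
Replace $|x-y|$ on the right by its lower bound $\bigl|t-|y-a|\bigr|$, where $t=|x-a|$. The resulting function of $t$ has mean $\lesssim\int_Bf^n$ over $(0,r)$. Since $F_i$ meets $\partial B(a,t)$ for every $t\in(0,r)$, the claim follows.

Let $\eta\in\Gamma$ be a rectifiable path from $a$ to $b$, and choose $a',b'$ as in \eqref{eq:end}. Let $\gamma$ traverse $[a',a]$, $\eta$, and $[b,b']$, each with constant speed, on the three thirds of $[0,1]$. Then $\gamma_z$ consists of $[a',a+z]$, $\eta+z$, and $[b+z,b']$. Averaging over $z\in B(0,r)$ gives
\[
1\leq\ell_{f_r}(\eta)+C(n)\omega(r),\qquad\text{where } f_r(x)=\fint_{B(x,r)}f .
\]
So $f_r/(1-C(n)\omega(r))$ is admissible for $\Gamma$ when $r$ is close to $0$. Since $\|f_r\|_{L^n}\leq\|f\|_{L^n}$, letting $r\to0$ finishes the proof.
\end{proof}

\subsection{Sets of \texorpdfstring{$\sigma$}{sigma}-finite Hausdorff measure}

\begin{proof}[Proof of Theorem \ref{thm:examples} \ref{e1} and \ref{e2}]
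Fix $\gamma$ and $J$ as in \eqref{eq:hit}, and let $\h^{n-1}(A)<\infty$. For $k\in\N$, cover $A$ by compact sets $S_{k,i}$ of diameter less than $1/k$ with $\sum_i(\diam S_{k,i})^{n-1}\lesssim\h^{n-1}(A)+1/k$. Let $N_k(z)$ be the number of these sets that meet $\gamma_z(J)$. Then $\#(\gamma_z(J)\cap A)\leq\liminf_kN_k(z)$, while \eqref{eq:hit} and Fatou's lemma give
\[
\int_{\B}\liminf_{k\to\infty}N_k(z)\,dz\lesssim\h^{n-1}(A).
\]
So for a.e.\ $z$ the set $\gamma_z(J)\cap A$ is finite, and it is empty if $\h^{n-1}(A)=0$. Taking countably many $J$ and $A$, we find that $\gamma_z\in\F_*(E)$ for a.e.\ $z$, with $*=0$ in case \ref{e1} and $*=\sigma$ in case \ref{e2}. Hence Lemma \ref{lem:average} applies to every $f\in L^n(\R^n)$ that is admissible for $\Gamma\cap\F_*(E)$.
\end{proof}

\subsection{The quasihyperbolic condition}
Recall that $k_\Omega$ is the length metric on $\Omega$ with density $1/\delta$, where $\delta=\dist(\cdot,\partial\Omega)$. The tree, its shadows, the estimate \eqref{eq:shadow}, and the detours through the tree used below are due to Jones--Smirnov \cite{JS}. We include the details.

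\begin{proof}[Proof of Theorem \ref{thm:examples} \ref{e3}]
The set $\{k_\Omega(\cdot,x_0)\leq1\}$ is bounded, so $m_n(\Omega)<\infty$. By the $5B$-covering lemma, we can cover $\Omega$ by balls $B=B(x_B,r_B)$, with $x_B\in\Omega$ and $r_B=\delta(x_B)/10$, such that the balls $\frac15B$ are disjoint. If $B'$ meets $B$, then their radii are comparable and $B'\subset4B$. By volume comparison, each ball meets boundedly many others, and the balls $4B\subset\Omega$ have bounded overlap.

\smallskip\noindent\textbf{Shadows.}
Fix a ball $B_0\ni x_0$ of the cover. The \emph{generation} $q(B)$ is the least number of balls in a chain from $B_0$ to $B$ in which consecutive balls meet. A path of quasihyperbolic length at most $1$ meets boundedly many balls, so $q(B)\lesssim1+k_\Omega(\cdot,x_0)$ on $B$. Thus $\sum_Bq(B)^nr_B^n<\infty$.

Give each $B\neq B_0$ a parent $\widehat B$ of generation $q(B)-1$ that meets it. Write $B'\preceq B$ if $B'$ is $B$ or a descendant of $B$. Let $D(B)$ be the closure of $\bigcup_{B'\preceq B}B'$, and put $s(B)=\diam D(B)$ and $\SH(B)=D(B)\cap\partial\Omega$. H\"older's inequality along descending chains gives
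\[
s(B)^n\lesssim q(B)^{-1/2}\sum_{B'\preceq B}q(B')^{n-1/2}r_{B'}^n .
\]
Each ball has one ancestor in every earlier generation, so
\begin{equation}\label{eq:shadow}
\sum_Bs(B)^n\lesssim\sum_{B'}q(B')^nr_{B'}^n<\infty .
\end{equation}
We have $\SH(B_0)=\partial\Omega$, and $\SH(B)$ is the union of the shadows of the finitely many children of $B$. Hence the finitely many shadows of any one generation cover $\partial\Omega$. Moreover, by \eqref{eq:shadow}, each $x\in\SH(B)$ is the limit of a chain descending from $B$ whose shadows all contain $x$.

\smallskip\noindent\textbf{Edges.}
Let $f\in L^n(\R^n)$ be admissible for $\Gamma\cap\F_\sigma(\partial\Omega)$, and put $g=1+f\in L^n(\Omega)$. For $u\in\B$, assign to each $B$ the vertex $x_B+r_Bu$. For $B\neq B_0$, let $e_B\subset4B$ be the segment joining the vertices of $B$ and $\widehat B$. As $u$ varies, the point dividing $e_B$ in a given ratio is uniformly distributed in a ball of radius comparable to $r_B$ inside $4B$. So the mean of $\ell_g(e_B)$ over $u$ is $\lesssim r_B^{1-n}\int_{4B}g\lesssim\|g\|_{L^n(4B)}$. By H\"older's inequality, bounded overlap, and \eqref{eq:shadow}, we can fix $u$ with
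\[
\sum_{B\neq B_0}\ell_g(e_B)s(B)^{n-1}<\infty .
\]

\smallskip\noindent\textbf{Detours.}
Let $\gamma\colon[0,1]\to\R^n$ be a Lipschitz path in $\Gamma$. Write $(0,1)$ as a union of non-overlapping compact intervals $J_i$, $i\in\N$. By \eqref{eq:hit}, for a.e.\ $z\in\B$ and all $i$,
\begin{equation}\label{eq:tail}
\sum_{B\neq B_0:\ \SH(B)\cap\gamma_z(J_i)\neq\emptyset}\ell_g(e_B)<\infty .
\end{equation}
Fix such a $z$, a number $\eps>0$, and an index $i$. Choose $m$ so that the terms with $q(B)>m$ in \eqref{eq:tail} add up to at most $2^{-i-1}\eps$.

Let $a_1$ be the first time in $J_i$, if any, at which $\gamma_z$ lies in the shadow of a ball $B_1$ of generation $m$. Let $b_1$ be the last time in $J_i$ at which it lies in $\SH(B_1)$. Repeat this on $J_i\cap[b_1,1]$ with the remaining balls of generation $m$, and so on. We obtain finitely many non-overlapping, possibly degenerate, intervals $[a_l,b_l]$ that cover $J_i\cap\gamma_z^{-1}(\partial\Omega)$ and correspond to distinct balls $B_l$.

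When $a_l<b_l$, replace $\gamma_z|_{[a_l,b_l]}$ by the path that follows the edges of a chain as above from $\gamma_z(a_l)$ up to the vertex of $B_l$, and those of another down to $\gamma_z(b_l)$. These detours lie in $\Omega$ apart from their endpoints. They use only edges occurring in \eqref{eq:tail} with $q(B)>m$, each at most twice. Their total $g$-length is therefore at most $2^{-i}\eps$.

Do this for all $i$. By \ref{R2} and \ref{R1}, we obtain a simple rectifiable path $\widetilde\gamma\in\Gamma\cap\F_\sigma(\partial\Omega)$ with $1\leq\ell_f(\widetilde\gamma)\leq\ell_f(\gamma_z)+\eps$. Thus $\ell_f(\gamma_z)\geq1$ for a.e.\ $z$, and Lemma \ref{lem:average} gives $\md_n\Gamma\leq\int f^n$.
\end{proof}

\end{document}
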